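\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{\bf Nevanlinna's bound on zeros and poles fails in higher dimensions: the sharp asymptotic constant in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nevanlinna's problem asks for the smallest possible value of
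\[
\limsup_{r\to\infty}\frac{N(r,0,f)+N(r,\infty,f)}{T(r,f)}
\]
among meromorphic functions of a given non-integer order $\rho$. In one variable he conjectured that the Lindel\"of functions are extremal, which gives a value asymptotic to $|\sin\pi\rho|/\rho$. For meromorphic maps $\C^n\to\PP^m$, Noguchi proved in 1975 a lower bound of about $0.457\,|\sin\pi\rho|/\rho$.

We find the sharp asymptotic constant for every $n\ge2$ and $m\ge1$. If $\tau$ is the fractional part of $\rho$, the infimum is
\[
\frac1\pi\,\Gamma\Big(1-\frac\tau2\Big)^2\Gamma\Big(\frac{1+\tau}2\Big)^2\,
\frac{|\sin\pi\rho|}{\rho}\,\Big(1+O\Big(\frac{\log^3\rho}{\rho}\Big)\Big),
\]
uniformly in $n$, $m$ and $\tau$. In particular, Nevanlinna's bound is false for entire functions of two variables, for a set of orders of density one. It also fails for holomorphic curves in $\PP^2$, and hence for every pair $(n,m)\ne(1,1)$. The examples in $\C^2$ vanish on hyperplanes whose normals depend periodically on the logarithm of the distance to the origin.
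\end{abstract}

{\footnotesize\noindent\textit{2020 Mathematics Subject Classification.} 32A22 (primary); 32H30, 30D35, 32A15 (secondary).}

\section{Introduction}

Nevanlinna \cite{Nevanlinna} proved that a meromorphic function of non-integer order cannot have too few zeros and poles, and asked for the sharp form of this statement. We describe the problem for a meromorphic map $f=[f_0:\dots:f_m]$ from $\C^n$ to $\PP^m$, in reduced representation, with no $f_j$ identically zero. Let $\sigma$ be the invariant probability measure on the unit sphere $S\subset\C^n$, and put
\[
T_f(r)=\int_S\log\max_j|f_j(r\zeta)|\,d\sigma(\zeta),
\qquad
N_f(r)=\sum_{j=0}^m\int_S\log|f_j(r\zeta)|\,d\sigma(\zeta).
\]
Up to bounded terms, $T_f$ is the characteristic of $f$, and $N_f$ is the sum of the counting functions of the coordinate hyperplanes. These may stand for any $m+1$ hyperplanes in general position. When $m=1$, $N_f$ counts the zeros and poles of $f_1/f_0$. The order of $f$ is $\limsup_{r\to\infty}\log T_f(r)/\log r$. Define
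\[
K(f)=\limsup_{r\to\infty}\frac{N_f(r)}{T_f(r)},
\qquad
k_{n,m}(\rho)=\inf\{K(f): f\text{ has order }\rho\}.
\]
Throughout, $\rho=q+\tau$, where $q\ge0$ is an integer and $0<\tau<1$, and $\eps=\min(\tau,1-\tau)$.

\begin{conjecture}[Nevanlinna \cite{Nevanlinna}; see also \cite{Miles}]\label{conj:N}
The infimum $k_{1,1}(\rho)$ equals the value attained by the Lindel\"of function of order $\rho$, namely
\[
k^*(\rho)=\frac{\sin\pi\tau}{q+\sin\pi\tau}\quad(\tau\le\tfrac12),
\qquad
k^*(\rho)=\frac{\sin\pi\tau}{q+1}\quad(\tau\ge\tfrac12).
\]
\end{conjecture}

Edrei and Fuchs \cite{EF59} obtained a lower bound of the right order of magnitude. Their theorem was extended to holomorphic curves by Toda \cite{Toda}, and to all dimensions by Noguchi \cite{Noguchi}, whose inequality is
\begin{equation}\label{eq:Noguchi}
k_{n,m}(\rho)\ge\frac{2\Gamma(3/4)^4\sin\pi\tau}{\pi^2\rho+\Gamma(3/4)^4\sin\pi\tau}.
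\end{equation}
The right side does not depend on $n$ or $m$. For large $\rho$ it is about $0.457\,k^*(\rho)$. This leaves the higher-dimensional form of Nevanlinna's problem.

\begin{question}\label{q:main}
Is $k_{n,m}(\rho)=k^*(\rho)$ when $(n,m)\ne(1,1)$? What is the sharp constant in \eqref{eq:Noguchi} for large $\rho$?
\end{question}

We answer the first part negatively for every $(n,m)\neq(1,1)$, and we answer the second part for every $n\ge2$. Put
\[
\gamma(\tau)=\frac1\pi\,\Gamma\Big(1-\frac\tau2\Big)^2\Gamma\Big(\frac{1+\tau}2\Big)^2 .
\]
Theorem~\ref{thm:main} states that, for $n\ge2$ and $m\ge1$,
\begin{equation}\label{eq:main}
k_{n,m}(\rho)=\gamma(\tau)\,\frac{\sin\pi\tau}{\rho}\Big(1+O\Big(\frac{\log^3\rho}{\rho}\Big)\Big)
\qquad(\rho\to\infty),
\end{equation}
with an absolute implied constant. The function $\gamma$ is log-convex, $\gamma(0)=\gamma(1)=1$, and $\gamma(1/2)=\Gamma(3/4)^4/\pi=0.7177\ldots$. Consequently
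\begin{equation}\label{eq:gamma}
\gamma(\tau)\le1-\eps/2 .
\end{equation}
At large half-integer orders, the true constant is thus about $28\%$ smaller than $k^*(\rho)$, and about $\pi/2$ times the bound \eqref{eq:Noguchi}. We do not determine $k_{n,m}(\rho)$ exactly at a fixed order, and we do not decide Conjecture~\ref{conj:N} itself.

In one variable the evidence favors the conjecture. Edrei and Fuchs \cite{EF60} proved it for $\rho<1$, and Hellerstein and Williamson \cite{HW} proved it for entire functions with negative zeros. Miles \cite{Miles} proved it for $\rho$ slightly larger than $1$ under the hypothesis $N_f(r)\sim cr^\rho$. Miles and Shea \cite{MS} showed that
\begin{equation}\label{eq:MS}
k_{1,1}(\rho)\ge0.9\,\frac{\sin\pi\tau}{\rho+1}\qquad(\rho>1).
\end{equation}
So \eqref{eq:main} is false for $n=m=1$, and the dependence on the dimension is real. See \cite{EL} for a survey of the one-variable theory.

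Our examples are canonical products. With $E_q$ the Weierstrass primary factor, they have the form
\[
F(z)=\prod_{k\ge1}E_q\Big(\frac{\langle z,\xi(\log a_k)\rangle}{a_k}\Big),
\qquad a_k=(\rho k)^{1/\rho},
\]
where $\xi$ is a periodic step function whose values are unit vectors. A constant $\xi$ gives a Lindel\"of function.

The counting function of $F$ does not depend on $\xi$, but the characteristic does. In a Lindel\"of function, factors with different values of $a_k$ partly cancel each other. When $\rho$ is large, the factors with normal $\xi$ matter only in a cone of aperture about $\rho^{-1/2}$ around the line $\C\xi$. If $\xi$ runs through many well separated directions, different groups of factors act in disjoint cones, and almost all the cancellation disappears. The characteristic of the product is then nearly the sum of the characteristics of its factors.

That sum is also an upper bound for every map, and this gives the matching lower bound for $K(f)$. Estimating a product factor by factor is the classical method of \cite{Nevanlinna,EF59}. Restriction to complex lines is also a standard device; see \cite{ABD} for its use with Baernstein's star function. The new point is that in several variables this simple estimate is asymptotically exact.

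Section~\ref{sec:two} constructs the examples on $\C^2$, and Section~\ref{sec:curves} constructs the curves in $\PP^2$. Section~\ref{sec:all} proves the lower bound and collects the results in all dimensions.

\section{Entire functions of two variables}\label{sec:two}

\subsection{Products of primary factors}

Let $E_q(w)=(1-w)\exp(w+\dots+w^q/q)$ and
\[
t_q(x)=\frac1{2\pi}\int_0^{2\pi}\log^+|E_q(e^{x+i\theta})|\,d\theta .
\]
This function is convex and nondecreasing. It is $O(e^{(q+1)x})$ as $x\to-\infty$ and $O(xe^{qx})$ as $x\to+\infty$. For $q<s<q+1$ set
\[
G(s)=s^2\int_\R t_q(x)e^{-sx}\,dx .
\]
We give $\T=\R/2\pi\Z$ the measure $d\theta/2\pi$, and write $\|\cdot\|$ for the norm of $L^1(\R\times\T)$. Unless stated otherwise, $c$ and $C$ denote positive absolute constants. Put $p=q+1$ and
\[
g(t,\theta)=e^{-\rho t}\log|E_q(e^{t+i\theta})|,
\qquad
\kappa(t,\theta)=\frac{e^{(1-\tau)t}}{e^{t+i\theta}-1}.
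\]
By Jensen's formula, the mean of $g(t,\cdot)$ is $e^{-\rho t}\max(t,0)$. Hence
\begin{equation}\label{eq:gmass}
\int_{\R\times\T}g=\frac1{\rho^2},
\qquad
\|g\|=\frac{2G(\rho)-1}{\rho^2}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\rho>2$, $s>0$, $L\ge1$, and $\omega(s)=s\log(2+1/s)$. Then:
\begin{enumerate}
\item[(a)] $\|\kappa\|=\pi/(\gamma(\tau)\sin\pi\tau)\ge1/\eps$;
\item[(b)] $\|\kappa(\cdot+s,\cdot)-\kappa\|\le C\omega(s)$ and $\|\kappa(\cdot,\cdot+s)-\kappa\|\le C\omega(s)/\eps$;
\item[(c)] $\partial_tg=\Re(e^{ip\theta}\kappa)-\rho g$ for $\theta\ne0$, and $\|\partial_tg\|\le C(\log\rho)/\rho$;
\item[(d)] $\int_{\{|t|>L\}\times\T}|g|\le Ce^{-\eps L}/(\rho\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The planar Riesz composition formula \cite[Chapter I, \S1]{Landkof} states that
\[
\int_\C|w|^{2a-2}|1-w|^{2b-2}\,dA(w)
=\pi\frac{\Gamma(a)\Gamma(b)\Gamma(1-a-b)}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}
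\qquad(a,b>0,\ a+b<1).
\]
Taking $a=(1-\tau)/2$ and $b=1/2$, we get
\[
\|\kappa\|=\frac1{2\pi}\int_\C\frac{dA(w)}{|w|^{1+\tau}|1-w|}
=\frac{\Gamma(\frac\tau2)\Gamma(\frac{1-\tau}2)}{2\,\Gamma(1-\frac\tau2)\Gamma(\frac{1+\tau}2)}.
\]
Apply the reflection formula to both factors of the numerator to obtain the equality in (a). The inequality follows from $\gamma\le1$ and $\sin\pi\tau\le\pi\eps$.

(b) Let $d$ be the distance from $(t,\theta)$ to $(0,0)$ in $\R\times\T$. For $|t|\le1$ we have $|\kappa|\le C/d$ and $|\nabla\kappa|\le C/d^2$. For $|t|\ge1$ we have $|\partial_\theta\kappa|\le Ce^{-\eps|t|}$, and
\[
|\partial_t\kappa|\le C(\tau e^{-\tau t}+e^{-t})\quad(t\ge1),
\qquad
|\partial_t\kappa|\le C\big((1-\tau)e^{(1-\tau)t}+e^{t}\big)\quad(t\le-1).
\]
Suppose $s\le1/4$. The region $d\le2s$ contributes at most $Cs$ to either norm. The rest contributes at most $s\int_{d>s}|\partial_t\kappa|\le C\omega(s)$ to the first norm, and at most $s\int_{d>s}|\partial_\theta\kappa|\le C\omega(s)/\eps$ to the second. Larger $s$ are handled by the triangle inequality.

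(c) The identity follows from $wE_q'(w)/E_q(w)=w^p/(w-1)$. Write $\phi=\Re(e^{ip\theta}\kappa)$. Since $e^{\rho t}g\to0$ as $t\to-\infty$, we have $g(t,\theta)=\int_0^\infty e^{-\rho s}\phi(t-s,\theta)\,ds$. Therefore
\[
\partial_tg(t,\theta)=\int_0^\infty\rho e^{-\rho s}\big(\phi(t,\theta)-\phi(t-s,\theta)\big)\,ds .
\]
By (b), $\|\partial_tg\|\le C\int_0^\infty\rho e^{-\rho s}\omega(s)\,ds\le C(\log\rho)/\rho$.

(d) For $t\le-1$ we have $e^{\rho t}|g|\le\sum_{j\ge p}e^{jt}/j\le Ce^{pt}/\rho$. For $t\ge1$ we have $e^{\rho t}|g|\le2\sum_{j=1}^qe^{jt}/j\le Ce^{qt}/\rho$, because $q/j\le q-j+1$. Thus $|g|\le Ce^{-\eps|t|}/\rho$ for $|t|\ge1$, and (d) follows.
\end{proof}

We shall twice remove the fast factor $e^{ip\theta}$ by averaging. Let $V\in L^1(\T,\C^l)$, and let $\Phi:\R^l\to\R$ be $1$-Lipschitz. Substituting $\theta+\beta/p$ for $\theta$ and averaging over $\beta\in[0,2\pi]$ gives
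\begin{equation}\label{eq:avg}
\bigg|\int_\T\Phi\big(\Re(e^{ip\theta}V)\big)-\int_\T\int_0^{2\pi}\Phi\big(\Re(e^{i\beta}V)\big)\frac{d\beta}{2\pi}\bigg|
\le\int_0^{2\pi}\big\|V(\cdot+\beta/p)-V\big\|_{L^1(\T)}\frac{d\beta}{2\pi}.
\end{equation}

\begin{lemma}\label{lem:G}
As $\rho\to\infty$, uniformly in $\tau$,
\[
G(\rho)=\frac{\rho}{\gamma(\tau)\sin\pi\tau}\Big(1+O\Big(\frac{\log\rho}\rho\Big)\Big).
\]
Moreover, $\|g\|\ge c/(\rho\eps)$ for all large $\rho$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:avg} with $\Phi=|\cdot|$ and $V=\kappa(t,\cdot)$, and integrate in $t$. With Lemma~\ref{lem:kernel}(b) and (c), this gives
\[
\rho\|g\|=\frac2\pi\|\kappa\|+O\Big(\frac{\log\rho}{\eps\rho}\Big).
\]
Both assertions now follow from Lemma~\ref{lem:kernel}(a) and \eqref{eq:gmass}.
\end{proof}

Next let $n\ge1$, and let $\xi:\R\to\C^n$ be a periodic step function with $|\xi(t)|\in\{0,1\}$. Put $a_k=(\rho k)^{1/\rho}$ and
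\[
F_\xi(z)=\prod_{k\ge1}E_q\Big(\frac{\langle z,\xi(\log a_k)\rangle}{a_k}\Big),
\qquad
u_\xi(z)=\int_\R\log\big|E_q\big(e^{-t}\langle z,\xi(t)\rangle\big)\big|\,e^{\rho t}\,dt .
\]
Since $\sum a_k^{-p}<\infty$, the function $F_\xi$ is entire, and $F_\xi(0)=1$.

\begin{lemma}\label{lem:discrete}
For fixed $\rho$ and $\xi$,
\[
\int_S\big|\log|F_\xi(r\zeta)|-u_\xi(r\zeta)\big|\,d\sigma(\zeta)=o(r^\rho)\qquad(r\to\infty).
\]
\end{lemma}

\begin{proof}
For $y>0$ define $\Psi_r(y)\in L^1(S)$ by
\[
\Psi_r(y)(\zeta)=\log\big|E_q\big(y^{-1/\rho}\langle\zeta,\xi(\log r+\rho^{-1}\log y)\rangle\big)\big|.
\]
With $h=\rho r^{-\rho}$,
\[
h\log|F_\xi(r\,\cdot)|=h\sum_{k\ge1}\Psi_r(kh),
\qquad
h\,u_\xi(r\,\cdot)=\int_0^\infty\Psi_r(y)\,dy .
\]
The circular means of $\log|E_q|$ are nonnegative, so $\|\Psi_r(y)\|_{L^1(S)}\le2t_q(-\rho^{-1}\log y)$. This majorant is nonincreasing and integrable on $(0,\infty)$. Hence, when $\eta$ is small, the ranges $y<\eta$ and $y>1/\eta$ contribute little to the sum and to the integral, uniformly for large $r$.

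On $[\eta,1/\eta]$, the number of jumps of $\Psi_r$ is bounded independently of $r$. Between jumps, $\Psi_r$ agrees with one of finitely many fixed continuous $L^1(S)$-valued functions. So on this range the difference between the Riemann sum and the integral tends to $0$ as $h\to0$.
\end{proof}

\subsection{A counterexample on $\C^2$}

Let $n=2$ and let $\rho$ be large. For a unit vector $v$, the variable $\langle\zeta,v\rangle$ is uniformly distributed in the unit disk under $\sigma$. Thus a ball of radius $\beta\le\pi/2$ for the Fubini--Study distance $\arccos|\langle\zeta,v\rangle|$ has measure $\sin^2\beta$. Set
\[
\alpha=\Big(\frac{2\log\rho}{\rho}\Big)^{1/2},
\]
and choose a maximal family of unit vectors $v_0,\dots,v_{J-1}$ at mutual distance at least $2\alpha$. The balls of radius $2\alpha$ around them cover $S$, so $J\ge\rho/(8\log\rho)$. Extend the family to all $b\in\Z$ by $v_{b+J}=v_b$. Put
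\begin{equation}\label{eq:param}
L=\frac{\log\rho}{\eps},
\qquad
\delta=\frac{2(L+1)}{J-1}\le\frac{C\log^2\rho}{\eps\rho},
\qquad
I_b=[b\delta,(b+1)\delta),
\end{equation}
and define $\xi(t)=v_b$ for $t\in I_b$.

\begin{theorem}\label{thm:two}
There are absolute constants $C$ and $\rho_0$ such that, for every non-integer $\rho\ge\rho_0$, the map $f=[1:F_\xi]$ has order $\rho$ and
\[
K(f)\le\frac1{G(\rho)}\Big(1+\frac{C\log^3\rho}{\rho}\Big).
\]
\end{theorem}

We first compute the mean of $u_\xi$ on a sphere, and then bound its $L^1$ norm from below. Fix $r=e^x$, and let $U(\zeta)=r^{-\rho}u_\xi(r\zeta)$. Then $U=\sum_{b\in\Z}U_b$, where
\begin{equation}\label{eq:Ub}
U_b(\zeta)=e^{\rho s}\int_{I_b}g(x+s-t,\theta)\,dt
\qquad\text{if }\langle\zeta,v_b\rangle=e^{s+i\theta}.
\end{equation}
For every $b$, the law of $(s,\theta)$ is $2e^{2s}\,ds\,d\theta/2\pi$ on $s<0$. We write
\[
e^{\rho s}\cdot2e^{2s}\,ds=M\,d\nu(s),
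\qquad
M=\frac2{\rho+2},
\]
so that $\nu$ is a probability measure with $\nu((-\infty,s])=e^{(\rho+2)s}$ for $s\le0$.

\begin{proposition}\label{prop:mean}
For every $r>0$,
\[
\sum_b\int_S|U_b|\,d\sigma\le M\|g\|,
\qquad
\int_SU\,d\sigma=\frac M{\rho^2}.
\]
\end{proposition}

\begin{proof}
The law of $(s,\theta)$ does not depend on $b$, and the intervals $I_b$ partition $\R$. Integrate \eqref{eq:Ub}, sum over $b$, and use \eqref{eq:gmass}.
\end{proof}

\begin{proposition}\label{prop:norm}
For all large $\rho$ and every $r>0$,
\[
\int_S|U|\,d\sigma\ge M\|g\|\Big(1-\frac{C\log^3\rho}{\rho}\Big).
\]
\end{proposition}

\begin{proof}
Let $\Omega_b=\{\zeta\in S:|\langle\zeta,v_b\rangle|>\cos\alpha\}$. By \eqref{eq:param}, there is a set $B$ of $J$ consecutive integers such that the intervals $I_b$, $b\in B$, cover $[x-L-1,x+L+1]$. The sets $\Omega_b$, $b\in B$, are pairwise disjoint. On each of them use $|U|\ge|U_b|-\sum_{b'\ne b}|U_{b'}|$. Adding these inequalities gives
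\begin{equation}\label{eq:three}
\int_S|U|\ \ge\ \sum_{b\in\Z}\int_S|U_b|
-2\sum_{b\in B}\int_{S\setminus\Omega_b}|U_b|
-2\sum_{b\notin B}\int_S|U_b| .
\end{equation}

Consider the first sum. A real $C^1$ function $\varphi$ on an interval $I$ of length $\delta$ satisfies
\[
\Big|\int_I\varphi\Big|\ge\int_I|\varphi|-\delta\int_I|\varphi'| .
\]
This is clear if $\varphi$ has no zero. If it has one, then $|\varphi|\le\int_I|\varphi'|$ on $I$, and the right side is at most $0$. Apply this to \eqref{eq:Ub} for $\theta\ne0$, and sum over $b$. By Lemma~\ref{lem:kernel}(c), Lemma~\ref{lem:G} and \eqref{eq:param},
\[
\sum_b\int_S|U_b|\ge M\big(\|g\|-\delta\|\partial_tg\|\big)
\ge M\|g\|\Big(1-\frac{C\log^3\rho}{\rho}\Big).
\]

In the second sum we have $s\le\log\cos\alpha$. That sum is therefore at most
\[
M\|g\|(\cos\alpha)^{\rho+2}\le M\|g\|e^{-\rho\alpha^2/2}=M\|g\|/\rho .
\]

In the third sum we have $|x-t|>L+1$, so either $s<-1$ or $|x+s-t|>L$. By Lemma~\ref{lem:kernel}(d) and Lemma~\ref{lem:G}, that sum is at most
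\[
M\Big(e^{-\rho-2}\|g\|+\frac{Ce^{-\eps L}}{\rho\eps}\Big)\le CM\|g\|/\rho .
\]
Insert the three estimates in \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:discrete} and Proposition~\ref{prop:mean},
\[
N_f(r)=(M\rho^{-2}+o(1))r^\rho,
\qquad
T_f(r)=O(r^\rho).
\]
Let $\eta=C(\log^3\rho)/\rho$ be the error in Proposition~\ref{prop:norm}. Since $2U^+=|U|+U$, that proposition and \eqref{eq:gmass} give
\[
r^{-\rho}T_f(r)\ge\frac M{2\rho^2}\big((2G(\rho)-1)(1-\eta)+1\big)+o(1)
\ge\frac M{\rho^2}G(\rho)(1-\eta)+o(1).
\]
Choose $\rho_0$ so large that $\eta\le1/2$. Then $f$ has order $\rho$ and $K(f)\le(1+2\eta)/G(\rho)$.
\end{proof}

\begin{remark}\label{rem:small}
Nevanlinna's bound also fails on $\C^2$ for every $0<\rho\le1/2$, where $k^*(\rho)=1$ and the one-variable statement is a theorem \cite{EF60}. In this remark, constants depend on $\rho$. Let
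\[
H(w)=\prod_{k\ge1}(1-we^{-k})^{m_k},
\qquad m_k=\lceil e^{\rho k}\rceil,
\qquad f(z_1,z_2)=[1:H(z_1)].
\]
For $R\ge1$ we have $\sum_km_k\log(1+Re^{-k})\le CR^\rho$, so $0\le N_f(r)\le T_f(r)\le Cr^\rho$. For a small fixed $\eta>0$, on the disk $|w-e^k|<\eta e^k$,
\[
\log|H(w)|\le m_k\log\eta+C(2e^k)^\rho\le-e^{\rho k}.
\]
If $2e^k\le r<2e^{k+1}$, then $r\zeta_1$ lies in this disk with probability at least $(\eta/2e)^2$. Hence
\[
T_f(r)-N_f(r)=\int_S\log^+\frac1{|H(r\zeta_1)|}\,d\sigma(\zeta)\ge cr^\rho
\]
for all large $r$. So $f$ has order $\rho$ and $K(f)<1$.
\end{remark}

\section{Holomorphic curves}\label{sec:curves}

\subsection{Splitting a Lindel\"of function}

When $n=1$ there are no disjoint cones to use. Instead we distribute the factors periodically between two coordinates of the curve. Let
\[
A_1=\big([0,1)\cup[3,6)\big)+10\Z,
\qquad
A_2=\R\setminus A_1 .
\]
The successive intervals of this partition have lengths $1,2,3,4$, repeated cyclically. Hence neither set is symmetric about any point, even up to a null set. For $x\in\R$ define $V_1,V_2\in L^1(\T)$ by
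\[
V_j(\theta)=\int_{A_j}\kappa(x-t,\theta)\,dt .
\]
Expanding $\kappa$ in a geometric series shows that, for $k\ge0$,
\begin{equation}\label{eq:coeff}
\widehat V_j(k)=-\int_0^\infty e^{-(k+1-\tau)t}\,\mathbf 1_{A_j}(x+t)\,dt,
\qquad
\widehat V_j(-1-k)=\int_0^\infty e^{-(k+\tau)t}\,\mathbf 1_{A_j}(x-t)\,dt .
\end{equation}
So $V=V_1+V_2$ has Fourier coefficients $-1/(k+1-\tau)$ for all $k\in\Z$. This identifies it as
\begin{equation}\label{eq:V}
V(\theta)=-\frac\pi{\sin\pi\tau}\,e^{i(1-\tau)(\pi-\theta)}\qquad(0<\theta<2\pi).
\end{equation}

\begin{lemma}\label{lem:Delta}
The function
\[
\Delta(x,\tau)=\int_\T\big(|V_1|+|V_2|-|V|\big)
\]
is continuous and strictly positive on $\R\times(0,1)$, and it is periodic in $x$.
\end{lemma}

\begin{proof}
Periodicity is clear. Continuity holds because the translates of $\kappa$ depend continuously on $(x,\tau)$ in $L^1(\R\times\T)$.

Suppose $\Delta(x,\tau)=0$. Then $V_1/V$ and $V_2/V$ take values in $[0,1]$ on $(0,2\pi)$. Near the origin, $\kappa=(t+i\theta)^{-1}+O(1)$. If $x$ were a boundary point of $A_1$, then $|V_1|$ would grow like $\log(1/\theta)$ as $\theta\to0^+$, which is impossible since $V$ is bounded.

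Therefore $x$ has positive distance from one of the sets $A_j$. By \eqref{eq:coeff}, the corresponding $V_j$ is real-analytic on $\T$ and is not identically zero. The analytic function
\[
\lambda(\theta)=V_j(\theta)e^{-i(1-\tau)(\pi-\theta)}
\]
is real on $(0,2\pi)$, and hence on $\R$. Since $\lambda(\theta+2\pi)=e^{2\pi i(1-\tau)}\lambda(\theta)$, we must have $\tau=1/2$.

In that case $\lambda=-i\sum_k\widehat V_j(k)e^{i(k+1/2)\theta}$, and the numbers $\widehat V_j(k)$ are real. As $\lambda$ is real, $\widehat V_j(-1-k)=-\widehat V_j(k)$. By \eqref{eq:coeff},
\[
\int_0^\infty e^{-(k+1/2)t}\big(\mathbf 1_{A_j}(x+t)-\mathbf 1_{A_j}(x-t)\big)\,dt=0\qquad(k\ge0).
\]
The Weierstrass approximation theorem, in the variable $e^{-t}$, shows that $A_j$ is symmetric about $x$ up to a null set. This is a contradiction.
\end{proof}

\subsection{A counterexample in $\PP^2$}

Take $n=1$, $\xi_1=\mathbf 1_{A_1}$ and $\xi_2=e^{i\pi/p}\mathbf 1_{A_2}$, and consider the curve
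\[
f=[1:F_{\xi_1}:F_{\xi_2}].
\]

\begin{theorem}\label{thm:curve}
For every $\eps_0\in(0,1/2]$ there are $c_0>0$ and $\rho_1$ with the following property. If $\rho\ge\rho_1$ and $\eps\ge\eps_0$, then $f$ has order $\rho$ and
\[
K(f)\le(1-c_0)\frac{\sin\pi\tau}{\rho}.
\]
\end{theorem}

\begin{proof}
Let $r=e^x$ and $W_j(\theta)=r^{-\rho}u_{\xi_j}(re^{i\theta})$. Then
\[
W_1(\theta)=\int_{A_1}g(x-t,\theta)\,dt,
\qquad
W_2(\theta)=\int_{A_2}g(x-t,\theta-\pi/p)\,dt .
\]
By \eqref{eq:gmass} and Lemma~\ref{lem:discrete}, $N_f(r)=(\rho^{-2}+o(1))r^\rho$.

Put $\eta=(\log\rho)/(\eps\rho)$. By Lemma~\ref{lem:kernel}(b) and (c), uniformly in $x$,
\[
\rho W_1=\Re(e^{ip\theta}V_1)+O(\eta),
\qquad
\rho W_2=-\Re(e^{ip\theta}V_2)+O(\eta)
\qquad\text{in }L^1(\T).
\]
Cauchy's perimeter formula for the triangle with vertices $0$, $V_1$, $-V_2$ reads
\[
\int_0^{2\pi}\max\big(0,\Re(e^{i\beta}V_1),-\Re(e^{i\beta}V_2)\big)\,d\beta=|V_1|+|V_2|+|V| .
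\]
Apply \eqref{eq:avg} to $(V_1,V_2)$ with $\Phi(y_1,y_2)=\max(0,y_1,-y_2)$. Its right side is $O(\eta)$ by Lemma~\ref{lem:kernel}(b). Using \eqref{eq:V} and Lemma~\ref{lem:discrete}, we obtain, as $r\to\infty$,
\[
\rho\,r^{-\rho}T_f(r)=\frac1{\sin\pi\tau}+\frac{\Delta(x,\tau)}{2\pi}+O(\eta)+o(1).
\]
By Lemma~\ref{lem:Delta}, $\Delta$ has a positive minimum $\Delta_0$ on $\R\times[\eps_0,1-\eps_0]$. For large $\rho$, the term $O(\eta)$ is at most $\Delta_0/4\pi$ in absolute value. Then $f$ has order $\rho$, and
\[
K(f)\le\frac{\sin\pi\tau}{\rho}\Big(1+\frac{\Delta_0\sin\pi\eps_0}{4\pi}\Big)^{-1}.\qedhere
\]
\end{proof}

\section{Arbitrary dimensions}\label{sec:all}

\subsection{A lower bound for all maps}

\begin{theorem}\label{thm:lower}
For all $n,m\ge1$ and every non-integer $\rho>0$,
\[
k_{n,m}(\rho)\ge\frac1{G(\rho)} .
\]
\end{theorem}

The proof consists of a convolution inequality and its evaluation at P\'olya peaks. Fix $f$ of order $\rho$. In this subsection, constants may depend on $f$. After multiplying all $f_j$ by one constant, we may assume $T_f(1)>0$.

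For almost every $\zeta\in S$, none of the functions $w\mapsto f_j(w\zeta)$ vanishes identically. List the zeros of all of them, with multiplicity. Let $n_0(\zeta)$ be the number in $|w|\le1$, and let $Z(\zeta)$ be the list of the others. Define
\[
N_1(r)=\int_S\sum_{a\in Z(\zeta)}\log^+\frac r{|a|}\,d\sigma(\zeta),
\]
which vanishes for $r\le1$. Jensen's formula on each line gives
\begin{equation}\label{eq:Jensen}
N_f(r)=N_f(1)+N_1(r)+\log r\int_Sn_0\,d\sigma\qquad(r\ge1).
\end{equation}
In particular, $n_0$ is integrable and $N_1\le N_f+C\le(m+1)T_f+C$.

Let $\mu=t_q''$, a positive measure on $\R$. Then
\begin{equation}\label{eq:mu}
t_q(x)=\int_\R(x-y)^+\,d\mu(y),
\qquad
G(s)=\int_\R e^{-sy}\,d\mu(y)\quad(q<s<q+1).
\end{equation}

\begin{proposition}\label{prop:conv}
As $r\to\infty$,
\[
T_f(r)\le\int_\R N_1(re^{-y})\,d\mu(y)+O(r^q\log r).
\]
\end{proposition}

\begin{proof}
Write $[\varphi]_r$ for the mean of $\varphi$ over $|w|=r$, and let $T_\zeta(r)=[\log\max_j|f_j(w\zeta)|]_r$. This is nondecreasing in $r$, and its integral over $S$ is $T_f(r)$. Since $\rho<p$, Tonelli's theorem shows that
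\[
\int_1^\infty\big(T_\zeta(r)-T_\zeta(1)\big)r^{-p-1}\,dr<\infty
\]
for almost every $\zeta$. For such $\zeta$ we have $T_\zeta(r)=o(r^p)$. Similarly,
\begin{equation}\label{eq:conv}
\int_S\sum_{a\in Z(\zeta)}|a|^{-p}\,d\sigma=p^2\int_1^\infty N_1(r)r^{-p-1}\,dr<\infty .
\end{equation}
So for almost every $\zeta$ we can write
\[
f_j(w\zeta)=P_j(w)e^{h_j(w)},
\qquad
P_j(w)=\prod_{|a|\le1}(w-a)\prod_{|a|>1}E_q(w/a),
\]
where $a$ runs over the zeros of $f_j(w\zeta)$ and $h_j$ is entire. The function $e^{h_j-h_0}=(f_j/f_0)(P_0/P_j)$ has characteristic $o(r^p)$. Hence $Q_j=\Re(h_j-h_0)$ is a harmonic polynomial of degree at most $q$.

Let $D(\zeta)=\sum_j[\,|\Re h_j|\,]_1$. Estimating $P_j$ factor by factor on the unit circle gives
\[
D(\zeta)\le\sum_j\big[\,\big|\log|f_j(w\zeta)|\big|\,\big]_1+Cn_0(\zeta)+C\sum_{a\in Z(\zeta)}|a|^{-p}.
\]
Since $\log|f_j|\in L^1(S)$, the function $D$ is integrable by \eqref{eq:Jensen} and \eqref{eq:conv}. Each Fourier coefficient of $Q_j$ on the unit circle is at most $D(\zeta)$ in modulus. Thus $[\,|Q_j|\,]_r\le(2q+1)r^qD(\zeta)$ for $r\ge1$.

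Now take circular means in
\[
\log\max_j|f_j(w\zeta)|\le\Re h_0+\sum_j|Q_j|+\sum_j\log^+|P_j| .
\]
As $[\Re h_0]_r=[\Re h_0]_1$, we get
\[
T_\zeta(r)\le Cr^qD(\zeta)+n_0(\zeta)\log(r+1)+\sum_{a\in Z(\zeta)}t_q\Big(\log\frac r{|a|}\Big).
\]
Integrate over $S$ and use the first formula in \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda>K(f)$ and $0<\eta<\eps$. By \eqref{eq:Jensen}, $\lambda>0$ and $N_1\le\lambda T_f+C$ on $[1,\infty)$.

There are $r_k\to\infty$ (P\'olya peaks) such that
\begin{equation}\label{eq:peak}
T_f(r)\le T_f(r_k)\max\big((r/r_k)^{\rho-\eta},(r/r_k)^{\rho+\eta}\big)\qquad(r\ge1).
\end{equation}
Indeed, $T_f(r)r^{-\rho+\eta}$ is unbounded, so there are $R_k\to\infty$ at which it attains its maximum over $[1,R_k]$. Take for $r_k$ a point where $T_f(r)r^{-\rho-\eta}$ attains its maximum over $[R_k,\infty)$.

Putting $r=1$ in \eqref{eq:peak} shows that $r_k^q\log r_k=o(T_f(r_k))$. Also,
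\[
\mu((-\infty,\log r])\le t_q(1+\log r)=O(r^q\log r).
\]
Proposition~\ref{prop:conv} and \eqref{eq:peak} therefore give
\[
T_f(r_k)\le\lambda T_f(r_k)\int_\R\max\big(e^{-(\rho-\eta)y},e^{-(\rho+\eta)y}\big)\,d\mu(y)+o(T_f(r_k)).
\]
Divide by $T_f(r_k)$, let $k\to\infty$, and then let $\eta\to0$. By \eqref{eq:mu} and dominated convergence, $1\le\lambda G(\rho)$.
\end{proof}

\subsection{The sharp asymptotic constant}

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $\rho_0$ with the following properties.
\begin{enumerate}
\item[(i)] If $n\ge2$, $m\ge1$, and $\rho\ge\rho_0$ is not an integer, then
\[
\frac1{G(\rho)}\le k_{n,m}(\rho)\le\frac1{G(\rho)}\Big(1+\frac{C\log^3\rho}\rho\Big).
\]
In particular, \eqref{eq:main} holds.
\item[(ii)] If $n\ge2$ and $m\ge1$, then $k_{n,m}(\rho)<k^*(\rho)$ whenever $\rho\ge\rho_0$ and $\eps\ge C(\log^3\rho)/\rho$. The same is true for $0<\rho\le1/2$.
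\item[(iii)] If $m\ge2$ and $0<\eps_0\le1/2$, then $k_{1,m}(\rho)<k^*(\rho)$ for all sufficiently large $\rho$ with $\eps\ge\eps_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In all our examples, $f_0=1$ and every $f_j(0)=1$. Appending coordinates equal to $1$ increases $m$ and changes neither $T_f$ nor $N_f$.

To increase $n$, put $\widetilde f(z',z'')=f(z')$, and let $\varpi$ be the law of $|\zeta'|$ on the larger sphere. Then
\[
T_{\widetilde f}(r)=\int_0^1T_f(rs)\,d\varpi(s),
\qquad
N_{\widetilde f}(r)=\int_0^1N_f(rs)\,d\varpi(s).
\]
Since $\varpi([1/2,1])\,T_f(r/2)\le T_{\widetilde f}(r)\le T_f(r)$, the order is unchanged. For $\lambda>K(f)$, the function $N_f-\lambda T_f$ is bounded above on $(0,\infty)$, and so is $N_{\widetilde f}-\lambda T_{\widetilde f}$. Thus $K(\widetilde f)\le K(f)$.

Part (i) now follows from Theorems~\ref{thm:two} and~\ref{thm:lower} and Lemma~\ref{lem:G}. For the other parts, note that
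\[
k^*(\rho)\ge\frac{\sin\pi\tau}{\rho+1}\ge\Big(1-\frac1\rho\Big)\frac{\sin\pi\tau}\rho .
\]
After enlarging $C$, part (ii) follows from \eqref{eq:main}, \eqref{eq:gamma} and Remark~\ref{rem:small}. Part (iii) follows from Theorem~\ref{thm:curve}.
\end{proof}

\begin{remark}
The upper bound in (i) comes from entire functions, for which the deficiency of the value $0$ is $1-K([1:F])$. Hence, for $n\ge2$, the supremum of this deficiency over entire functions of order $\rho$ on $\C^n$ is
\[
1-\gamma(\tau)\,\frac{\sin\pi\tau}{\rho}\Big(1+O\Big(\frac{\log^3\rho}{\rho}\Big)\Big).
\]
By \eqref{eq:MS}, at large half-integer orders this exceeds the corresponding supremum in one variable.
\end{remark}

\end{document}
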